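\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
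\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Uniform Recovery of Structured Signals\\ under Unknown Links: Optimal Error Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ Gaussian measurements of a structured unit vector pass through an unknown, possibly discontinuous link function. Abdalla, Balan and Chen \cite{abc} recently showed that, for piecewise Lipschitz links, all $k$-sparse signals can be recovered simultaneously to error $\tilde O(\sqrt{k/m})$. This matches the nonuniform rate of the generalized Lasso, which does not improve even when there is no noise. We determine the optimal rate over all estimators. If the link is piecewise $s$-smooth with $s\ge1$ and is not a step function, and the noise level is $\nu$, then the minimax error is
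\[
\nu\sqrt{\frac km}+\sqrt{\frac{\nu k}{m^{s+1}}}+\frac{k}{m^{s+1}}
\]
up to logarithmic factors. For noiseless piecewise Lipschitz links, the rate thus improves from $\sqrt{k/m}$ to $k/m^2$. The upper bound holds uniformly over all signals, needs no monotonicity and no knowledge of the jumps, and extends to low-rank matrices. It is attained by logarithmically many steps of projected gradient descent, with a gradient built from divided differences of nearly colliding measurements. The lower bound holds already for the recovery of one fixed signal under a smooth increasing link. Hence uniformity and discontinuities cost at most logarithmic factors at the level of optimal estimators.
\end{abstract}

\section{Introduction}
Let $\calX$ be a set of structured signals in the unit sphere $\Sph$, such as the set $\Sigma^{n,*}_k$ of $k$-sparse unit vectors. This paper is about estimating $\bx\in\calX$ from
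\begin{equation}\label{eq:model}
y_i=f_i(\ba_i^\top\bx),\qquad i=1,\dots,m,
\end{equation}
when the decoder does not know the link functions $f_i$. A guarantee is \emph{nonuniform} if it concerns one signal chosen before the sensing vectors $\ba_i$. It is \emph{uniform} if a single draw of the sensing vectors serves every $\bx\in\calX$. We ask for the best possible error in either sense, and whether a fast algorithm attains it.

\subsection{Prior Guarantees under Unknown Links}
We work in the standard Gaussian single-index model. Throughout, $g\sim N(0,1)$, $\Phi$ is its distribution function, and $\tilde O$ hides logarithmic factors in $(m,n)$. The sub-exponential and sub-Gaussian norms are denoted by $\|\cdot\|_{\psi_1}$ and $\|\cdot\|_{\psi_2}$.

\begin{assumption}\label{ass:model}
The rows $\ba_1,\dots,\ba_m$ of $\bA$ are i.i.d.\ $N(0,\bI_n)$. The links $f_1,\dots,f_m$ are i.i.d.\ copies of a random function $f:\R\to\R$ and are independent of $\bA$. The decoder sees $\bA$ and $\by=(y_i)_{i\le m}$. We write $\mu=\E[f(g)g]$.
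\end{assumption}

Plan and Vershynin \cite{pv} proved that the generalized Lasso, which fits a linear model to (\ref{eq:model}), estimates $\mu\bx$ for a fixed $k$-sparse $\bx$ with error $O(\sigma\sqrt{k\log(en/k)/m})$, where $\sigma=\|f(g)-\mu g\|_{\psi_2}$. Similar bounds hold for projected back-projection \cite{pvy} and for projected gradient descent (PGD) \cite{os}. Genzel and Stollenwerk \cite{gs} obtained uniform guarantees, whose rate for general discontinuous links is $m^{-1/4}$. That loss was recently removed.

\begin{theorem}[{\cite[Corollaries 2.5 and 2.8]{abc}, informal}]\label{thm:abc}
Let $f$ be piecewise Lipschitz with bounded and separated jumps, and let $\mu>0$. If $m\gtrsim k\log(en/k)$, then with high probability iterative hard thresholding estimates $\mu\bx$ with error $\tilde O(\sqrt{k/m})$ for all $\bx\in\Sigma^{n,*}_k$ simultaneously. So does the perfectly tuned generalized Lasso, over the signals of a given $\ell_1$ norm.
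\end{theorem}

\subsection{A Gap between Known and Unknown Links}
All of these estimators treat the nonlinearity as noise. The Lasso behaves asymptotically as it would on linear measurements with noise variance $\E(f(g)-\mu g)^2$ \cite{tah}. So its error is of order $m^{-1/2}$ for nonlinear links even when the data contain no noise at all.

Much more is possible when the link is known. For the sign link the optimal uniform rate is $\tilde O(k/m)$ \cite{jlbb}, and it is attained efficiently \cite{mm}. Analogous results hold for dithered quantizers \cite{cy}. For the ReLU link, exact recovery is possible \cite{sol,cm}. These algorithms are tailored to the link. This leaves open how much of the rate $\sqrt{k/m}$ is the price of not knowing the link, and how much is due to the choice of estimator.

\subsection{Our Contributions}
We settle this question for piecewise smooth links other than step functions. The first statement concerns the deterministic links in Theorem \ref{thm:abc}.

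\begin{theorem}[Informal version of Corollary \ref{cor:rate} with $s=1$ and $\nu=0$]
Let $f$ be a deterministic link as in Theorem \ref{thm:abc} that is not a step function. If $m\gtrsim k\log(mn)$, then with high probability a PGD-type algorithm that does not know $f$ recovers all $\bx\in\Sigma^{n,*}_k$ with error $O(k\log(mn)/m^2)$.
\end{theorem}

Smoother links allow faster rates, and we find the optimal rate at every noise level.

\begin{theorem}[Informal version of Corollary \ref{cor:rate} and Theorem \ref{thm:lower}]
Over piecewise $s$-smooth links that are not step functions, with $s\ge1$ and noise level $\nu$, the minimax error for $k$-sparse signals equals
\begin{equation}\label{eq:rate}
\calE_s(k):=\nu\sqrt{\frac km}+\sqrt{\frac{\nu k}{m^{s+1}}}+\frac{k}{m^{s+1}}
\end{equation}
up to logarithmic factors. This holds for both uniform and nonuniform recovery.
\end{theorem}

There are three regimes. For $\nu\ge m^{-s}$ the first term dominates. It is the rate of linear compressed sensing, so not knowing the link is essentially free. For $k/m^{s+1}\le\nu\le m^{-s}$ the error is proportional to $\sqrt\nu$. For smaller $\nu$ it levels off at $k/m^{s+1}$, which is the true price of the unknown link. For noiseless piecewise polynomial links the error is at most $e^{-cm/k}$ (Corollary \ref{cor:poly}). This covers the modulo link, for which \cite{gs} and \cite{abc} give $m^{-1/4}$ and $m^{-1/2}$.

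\paragraph{Related ideas.}
Semiparametric theory gives $m^{-1/2}$-consistent estimators of $\bx$ for fixed dimension and fixed noise \cite{hhi,hjs}. In particular, \cite{hjs} refines the estimate iteratively by localizing along the current direction. Removing a nuisance function by differencing is classical in partially linear models \cite{yat}. Pairs of design points that are much closer than the typical spacing were exploited for variance estimation in \cite{rltv,sgwh}. An error of order $m^{-2}$ was observed numerically for reconstruction from the ordering of linear measurements \cite{ngv}. Our convergence analysis uses the restricted approximate invertibility condition (RAIC) of \cite{fjpy,mm}, following the approach to uniform recovery described in \cite{abc}. To our knowledge, the rate (\ref{eq:rate}) is new even for a fixed signal in fixed dimension.

\paragraph{Outline.}
Section \ref{sec:main} gives the algorithm and the main results, with proof sketches. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:disc} discusses what remains open. The appendices contain one deferred proof and two standard inequalities.

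\section{Main Results}\label{sec:main}
We first describe the signals.

\begin{assumption}\label{ass:signal}
Let $n\ge3$, let $\calK\subset\R^n$ be a closed cone, and put $\calX=\calK\cap\Sph$ and $\calV=(\calK-\calK)\cap\Sph$. There is $d\ge1$ such that the following holds for each $r\in(0,1)$. The set $\calV$ has an $r$-net of size at most $(3n/r)^d$, and there is a map $Q_r:\calX\to\calX$ that takes at most $(3n/r)^d$ values and satisfies $\|Q_r(\bx)-\bx\|_2\le r$.
\end{assumption}

For $k$-sparse vectors one can take $d=2k$, with $Q_r$ rounding the nonzero entries and renormalizing. For $n_1\times n_2$ matrices of rank at most $k$ one can take $d=2k(n_1+n_2+1)$ by \cite[Lemma 3.1]{cp}, with $Q_r$ rounding the two factors of the matrix and renormalizing.

Next we describe the links. Write $\bar f(t)=\E f(t)$ for the mean link and $e=f-\bar f$ for the noise.

\begin{assumption}[The class $\calF_s(B,\nu)$]\label{ass:link}
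Let $s\ge1$, $p=\lceil s\rceil-1$, $B\ge4$ and $\nu\in[0,1]$. The random function $f$ satisfies the following.
\begin{enumerate}
\item[(C1)] (Size) On every closed interval of length one, the expected total variation of $f$ is at most $B$. Also $|\bar f(0)|\le B$ and $\mu\ge1/B$.
\item[(C2)] (Piecewise smoothness) At most $B^2$ breakpoints cut $(-B,B)$ into open intervals, called pieces. On each piece, $\bar f$ is $p$ times differentiable, $|\bar f^{(j)}|\le B$ for $1\le j\le p$, and, for some $H\in[0,B]$,
\[
|\bar f^{(p)}(a)-\bar f^{(p)}(b)|\le H|a-b|^{s-p}\qquad\text{whenever }|a-b|\le1.
\]
\item[(C3)] (Not a step function) Some piece contains points $a<b$ with $|\bar f(b)-\bar f(a)|\ge1/B$.
\item[(C4)] (Noise level) $\|e(0)\|_{\psi_2}\le\nu$, and every realization satisfies $|e(a)-e(b)|\le\nu$ whenever $|a-b|\le1$.
\end{enumerate}
\end{assumption}

Condition (C2) makes $\bar f$ $B$-Lipschitz on each piece, and for $s=1$ it says nothing more. Every deterministic link in Theorem \ref{thm:abc} that is not a step function belongs to $\calF_1(B,0)$ for all large $B$. The main example for (C4) is additive sub-Gaussian noise, but the noise may also depend on the input. Condition (C3) cannot be dropped, because no decoder beats $k/m$ for the sign link \cite{jlbb}.

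From now on, the constants $C,c$ and those hidden in $\lesssim$ depend only on $(s,B)$.

\subsection{PGD with a Differenced Gradient}\label{sec:alg}
Put $q=p+2$ and $\mu_0=1/(8B^2)$. The algorithm uses two small constants $\ell$ and $\eps_0$, which depend only on $(s,B)$ and are fixed in Lemma \ref{lem:group}. It has two parameters: a collision level $\theta\in(0,\ell]$ and a working precision $\tau\in(0,1/(mn)]$.

Let $r=\tau^4$ and let $\calS$ be the range of $Q_r$. With $P_\calK$ a Euclidean projection onto $\calK$, set
\[
\calP(\bz)=Q_r\big(P_\calK(\bz)/\|P_\calK(\bz)\|_2\big)\in\calS,
\]
where $\calP(\bz)$ is any point of $\calS$ if $P_\calK(\bz)=0$. For a unit vector $\bu$, write $P_\bu^\perp=\bI_n-\bu\bu^\top$.

\paragraph{The gradient.}
A \emph{window} is an interval $I=[j\ell,(j+1)\ell]$, $j\in\mathbb Z$, whose enlargement $I^+=[(j-1)\ell,(j+2)\ell]$ lies in $(-B,B)$. Let $\lambda_I=\Prob(g\in I)$, and cut $I$ into $m$ intervals of equal Gaussian measure, called \emph{bins}.

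Given a unit vector $\bu$, compute $t_i=\ba_i^\top\bu$. A bin is \emph{active} if it contains exactly $q$ of these numbers, with indices $i_1<\dots<i_q$ say, and the first two nearly collide:
\begin{equation}\label{eq:collide}
|\Phi(t_{i_1})-\Phi(t_{i_2})|\le\theta\lambda_I/m.
\end{equation}
An active bin receives the normalized divided-difference weights
\begin{equation}\label{eq:weights}
w_j=\frac{c_j}{(c_1^2+\dots+c_q^2)^{1/2}},\qquad c_j=\prod_{l\ne j}\frac1{t_{i_j}-t_{i_l}}.
\end{equation}
The \emph{differenced gradient} is
\begin{equation}\label{eq:grad}
\bG_I(\bu)=\frac1{N_I}\sum_{\text{active bins}}\Big(\sum_{j=1}^qw_jy_{i_j}\Big)\Big(\sum_{j=1}^qw_jP_\bu^\perp\ba_{i_j}\Big),
\qquad N_I=m(2\theta-\theta^2)\frac{e^{-\lambda_I}\lambda_I^q}{q!}.
\end{equation}
Note that $N_I\asymp\theta m$. For $s=1$, each summand is simply $\frac12(y_{i_1}-y_{i_2})P_\bu^\perp(\ba_{i_1}-\ba_{i_2})$.

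\paragraph{The algorithm.}
For each $\bu\in\calS$, choose a unit vector $\bu^\perp$ orthogonal to $\bu$ by a fixed rule, and define the orthonormal pair
\[
\bu'=\sqrt{1-\eps_0^2}\,\bu+\eps_0\bu^\perp,\qquad \bu''=\eps_0\bu-\sqrt{1-\eps_0^2}\,\bu^\perp.
\]
\begin{enumerate}
\item \emph{Initialize.} Let $\bu_0=\calP(\bA^\top\by/m)$, which is the normalized and rounded estimator of \cite{pvy}.
\item \emph{Estimate slopes.} For each window let $\hat\mu_I=\eps_0^{-1}\langle\bG_I(\bu_0'),\bu_0''\rangle$. Keep the windows with $|\hat\mu_I|\ge\mu_0/2$. If none is kept, output $\bu_0$.
\item \emph{Refine.} For each kept window, start from $\bu_0$ and run $\lceil\log_2(1/\tau)\rceil$ steps of
\begin{equation}\label{eq:pgd}
\bu_{j+1}=\calP\big(\bu_j+\hat\mu_I^{-1}\bG_I(\bu_j)\big).
\end{equation}
Call the last iterate the candidate of $I$.
\item \emph{Vote.} For each candidate, find the smallest closed ball centered at it that contains more than half of the candidates. Output a candidate $\hat\bx$ for which this radius is least. This is the metric median rule; see \cite{hs}.
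\end{enumerate}

\subsection{Uniform Upper Bounds}

\begin{theorem}[Uniform recovery]\label{thm:upper}
Let Assumptions \ref{ass:model}, \ref{ass:signal} and \ref{ass:link} hold, and put $\Lambda=d\log(1/\tau)$. There is $C_0=C_0(s,B)$ such that, if $\theta m\ge C_0\Lambda$, then with probability at least $1-e^{-\Lambda}$,
\begin{equation}\label{eq:E}
\sup_{\bx\in\calX}\|\hat\bx-\bx\|_2\lesssim E:=\Big(\nu+\frac{H\theta}{m^s}\Big)\sqrt{\frac{\Lambda}{\theta m}}+\tau.
\end{equation}
\end{theorem}
\begin{proof}[Proof sketch]
Consider a window away from the breakpoints. The weights (\ref{eq:weights}) cancel the unknown link up to $O(H\theta m^{-s})$, where the factor $\theta$ comes from the collision. They do not shrink the effect of the error $\bx-\bu$, since the vectors $P_\bu^\perp\ba_i$ are independent of the $t_i$. Each of the roughly $\theta m$ active bins therefore acts like a linear measurement of $\bx-\bu$ with noise $\nu+H\theta m^{-s}$. This gives a uniform RAIC (Lemma \ref{lem:raic}), and so (\ref{eq:pgd}) contracts down to the level $E$. Windows near a breakpoint may fail, but they are outvoted (Lemma \ref{lem:windows}). The full proof is in Section \ref{sec:upper}.
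\end{proof}

\begin{corollary}[Piecewise smooth links]\label{cor:rate}
Let Assumptions \ref{ass:model}, \ref{ass:signal} and \ref{ass:link} hold. Put $D=d\log(mn)$ and suppose that $m\ge CD$. Take $\tau=(mn)^{-s-1}$ and $\theta=\min\{\ell,\max\{C_0\Lambda/m,\nu m^s\}\}$. Then, with probability at least $1-e^{-D}$,
\[
\sup_{\bx\in\calX}\|\hat\bx-\bx\|_2\lesssim\calE_s(D)=\nu\sqrt{\frac Dm}+\sqrt{\frac{\nu D}{m^{s+1}}}+\frac{D}{m^{s+1}}.
\]
\end{corollary}
\begin{proof}
Here $\Lambda=(s+1)D$, so $C_0\Lambda/m\le\ell$ when $C$ is large, and Theorem \ref{thm:upper} applies. Clearly $\tau\le D/m^{s+1}$. If $\nu m^s\le C_0\Lambda/m$, the first term of $E$ is $O(D/m^{s+1})$. If $C_0\Lambda/m<\nu m^s\le\ell$, it is $O(\sqrt{\nu D/m^{s+1}})$. If $\nu m^s>\ell$, it is $O(\nu\sqrt{D/m})$.
\end{proof}

The number of windows is bounded. With these parameters, the algorithm therefore makes $O(\log(mn))$ passes over $\bA$ and as many calls to $\calP$. For sparse signals its total cost is $\tilde O(mn)$ arithmetic operations and evaluations of $\Phi$.

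\begin{corollary}[Piecewise polynomial links]\label{cor:poly}
Let Assumptions \ref{ass:model}, \ref{ass:signal} and \ref{ass:link} hold with $\nu=0$, and let $f$ be a polynomial of degree at most $p$ on each piece. If $m\ge Cd\log(mn)$, then for a suitable choice of $(\theta,\tau)$ we have $\sup_{\bx\in\calX}\|\hat\bx-\bx\|_2\le e^{-cm/d}$ with probability at least $1-e^{-cm}$.
\end{corollary}
\begin{proof}
We may take $H=0$, so that $E=\tau$. Choose $\theta=\ell$ and $\tau=\exp(-\ell m/(C_0d))$. This $\tau$ is at most $1/(mn)$ when $C$ is large.
\end{proof}

Corollary \ref{cor:poly} applies to the ReLU, clipping, thresholding and modulo links. The algorithm does not need to know which of them is present.

\begin{remark}[Unknown smoothness]
The classes $\calF_s(B,\nu)$ decrease in $s$, so Lepski's rule \cite{lep} adapts over any finite list $s_1<\dots<s_J$. Let $\hat\bx_j$ be the estimator for $s_j$, and let $\delta_j=C\calE_{s_j}(D)$ be its error bound, with a common constant. Output $\hat\bx_j$ for the largest $j$ such that $\|\hat\bx_j-\hat\bx_i\|_2\le2\delta_i$ for all $i<j$. If $f\in\calF_{s_{j^*}}(B,\nu)$, then with probability at least $1-Je^{-D}$ the index $j^*$ passes this test for every $\bx$, and the uniform error is at most $3\delta_{j^*}$.
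\end{remark}

\subsection{A Matching Nonuniform Lower Bound}

\begin{theorem}[Lower bound]\label{thm:lower}
Let Assumption \ref{ass:model} hold, and let $\calX$ contain the unit sphere of a subspace of dimension $k\ge3$. Let $s\ge1$, $B\ge4$, $\nu\in[0,1]$ and $m\ge\max\{k,C\}$. For every estimator $\hat\bx(\bA,\by)$ there are a signal $\bx\in\calX$ and a link $f\in\calF_s(B,\nu)$, neither depending on $\bA$, such that
\[
\Prob\Big(\|\hat\bx-\bx\|_2\ge\frac{c\,\calE_s(k)}{\log^{s+4}m}\Big)\ge\frac14.
\]
Moreover, $\bar f$ is increasing and has no breakpoints, and the noise is additive and Gaussian.
\end{theorem}
\begin{proof}[Proof sketch]
We draw $\bx$ from a small cap, and we perturb the identity link by a stationary Gaussian process with length scale $1/m$ and amplitude about $m^{-s}$. Given $(\bA,\bx)$, the vector $\by$ is Gaussian with a nearly singular covariance that depends on $\bx$. We avoid comparing two such covariances by using the fact that $\bA\bx$ has the same law for every unit $\bx$. This bounds the mutual information in terms of the errors made in interpolating the process at one sample point from the others (Lemma \ref{lem:info}). These errors are rarely much smaller than $m^{-s}$ (Lemma \ref{lem:interp}). The full proof is in Section \ref{sec:lower}.
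\end{proof}

The cones of sparse vectors and of low-rank matrices contain subspaces of dimension comparable to $d$. For them, Corollary \ref{cor:rate} and Theorem \ref{thm:lower} agree up to logarithmic factors.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
Put $\eta=\mu_0/128$ and $\|\bz\|_*=\sup_{\bv\in\calV}|\langle\bz,\bv\rangle|\le\|\bz\|_2$. The constants are chosen in the order $\ell$, $\eps_0$, $C_0$. Since $m\ge\theta m\ge C_0\Lambda$ and $\tau\le1/m$, a large $C_0$ makes $1/m$, $\tau$, $\Lambda/N_I$ and $E$ as small as we wish.

\subsection{Two Deterministic Facts}
The first fact is the usual projection estimate; see \cite{pvy} and \cite[Lemma 4.1]{abc}.

\begin{lemma}\label{lem:proj}
For $\bx\in\calX$, $\bz\in\R^n$ and $a>0$, we have $\|\calP(\bz)-\bx\|_2\le4\|\bz/a-\bx\|_*+r$.
\end{lemma}
\begin{proof}
Let $\bp=P_\calK(\bz)$. Expanding $\|\bp-\bz\|_2^2\le\|a\bx-\bz\|_2^2$ gives $\|\bp-a\bx\|_2^2\le2\langle\bp-a\bx,\bz-a\bx\rangle$. Hence $\|\bp/a-\bx\|_2\le2\|\bz/a-\bx\|_*$. Normalizing $\bp/a$ at most doubles its distance to the unit vector $\bx$, and rounding adds at most $r$. If $\bp=0$, the claimed bound is at least $2$ and holds trivially.
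\end{proof}

Call a window $I$ \emph{regular} if $I^+$ contains no breakpoint. For a regular $I=[a,a+\ell]$, let $\mu_I=(\bar f(a+\ell)-\bar f(a))/\ell$, so that $|\mu_I|\le B$.

\begin{lemma}\label{lem:windows}
If $\ell<1/(16B^4)$, then the regular windows with $|\mu_I|\ge\mu_0$ outnumber the irregular windows.
\end{lemma}
\begin{proof}
A breakpoint lies in at most four enlargements, so at most $4B^2$ windows are irregular. Take $a<b$ from (C3), and note that $b-a\ge1/B^2$. The windows with $I^+\subset[a,b]$ are regular, and their union is an interval with endpoints within $2\ell$ of $a$ and $b$. Summing over these windows,
\[
\ell\sum|\mu_I|\ge\frac1B-4B\ell\ge\frac1{2B}.
\]
The windows with $|\mu_I|<\mu_0$ contribute at most $2B\mu_0=1/(4B)$ in total. Each of the others contributes at most $B\ell$, so there are at least $1/(4B^2\ell)>4B^2$ of them.
\end{proof}

\subsection{A Single Active Bin}
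Conditions (C1) and (C4) give, for all $t,\delta\in\R$,
\begin{equation}\label{eq:growth}
|\bar f(t+\delta)-\bar f(t)|\le B(1+|\delta|),\qquad |e(t)|\le|e(0)|+\nu(1+|t|).
\end{equation}
To pass from a net to all signals we use the oscillation $o_f(t)=\sup_{|\delta|\le\tau^2}|f(t+\delta)-f(t)|$, which is at most $B+\nu$. Let $W$ be a nondecreasing function such that $W(b)-W(a)$ is the expected variation of $f$ on $[a,b]$. For each integer $j$,
\[
\int_j^{j+1}\E o_f(t)\,dt\le\int_j^{j+1}\big(W(t+\tau^2)-W(t-\tau^2)\big)dt=\int_{-\tau^2}^{\tau^2}\big(W(j+1+t)-W(j+t)\big)dt\le2B\tau^2.
\]
Multiply by the maximum of the Gaussian density on $[j,j+1]$ and sum over $j$. This gives
\begin{equation}\label{eq:osc}
\E\,o_f(g)^2\le(B+\nu)\,\E\,o_f(g)\lesssim\tau^2.
\end{equation}

Fix a window $I$ and unit vectors $\bu,\bx,\bv$. A \emph{typical group} is generated as follows. Pick a bin of $I$ uniformly at random. Draw $T_1,\dots,T_q$ as independent standard Gaussians, conditioned to lie in that bin and to satisfy $|\Phi(T_1)-\Phi(T_2)|\le\theta\lambda_I/m$. Let $w_j$ be their weights (\ref{eq:weights}). Independently, draw i.i.d.\ vectors $\bb_j\sim N(0,P_\bu^\perp)$ and i.i.d.\ copies $f_j$ of $f$. With $g_j=\langle T_j\bu+\bb_j,\bx\rangle$, define
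\begin{equation}\label{eq:xi}
\zeta=\sum_{j=1}^qw_j\langle\bb_j,\bv\rangle,\qquad \xi=\zeta\sum_{j=1}^qw_jf_j(g_j),\qquad \xi^*=|\zeta|\sum_{j=1}^qo_{f_j}(g_j).
\end{equation}
Within a bin, the collision has probability $2\theta-\theta^2$. Given any one of the $T_j$, it has probability at most $2\theta$. Therefore
\begin{equation}\label{eq:density}
\text{each $T_j$ has density at most $1+\theta$ with respect to the law of $g$ given $g\in I$.}
\end{equation}

\begin{lemma}\label{lem:group}
There are $\ell\in(0,1/(16B^4))$ and $\eps_0\in(0,1/16]$, depending only on $(s,B)$, with the following property. Let $I$ be regular, $\theta\le\ell$, $\|\bu-\bx\|_2\le3\eps_0$ and $\eps=\|P_\bu^\perp\bx\|_2$. Then
\begin{gather}
\|\xi\|_{\psi_1}+\|\xi^*\|_{\psi_1}\lesssim\eps+\nu+H\theta m^{-s}+\tau,\qquad \E\xi^*\lesssim\tau,\label{eq:tails}\\
\big|\E\xi-\mu_I\langle P_\bu^\perp\bx,\bv\rangle\big|\le\eta\eps/2.\label{eq:mean}
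\end{gather}
\end{lemma}
\begin{proof}
In this proof, hidden constants may depend on $\ell$ but not on $\eps_0$. Write $g_j=\rho T_j+\eps z_j$, where $\rho=\sqrt{1-\eps^2}$ and the $z_j$ are i.i.d.\ standard Gaussians independent of $T=(T_1,\dots,T_q)$. For small $\eps_0$ and $t\in I$ we have $|\rho t-t|\le B\eps^2\le\ell/2$, so $[\rho t-\ell/2,\rho t+\ell/2]\subset I^+$. Use the Lipschitz bound when $|\delta|\le\ell/2$, and (\ref{eq:growth}) otherwise. This yields
\begin{equation}\label{eq:pointlip}
|\bar f(\rho t+\delta)-\bar f(\rho t)|\le B(1+2/\ell)|\delta|\qquad(t\in I,\ \delta\in\R).
\end{equation}

\emph{Cancelling the link.} Let $F(t)=\bar f(\rho t)$ and $\Delta=\max_jT_j-\min_jT_j$. The sum $\sum_jc_jF(T_j)$ is the divided difference of $F$ of order $p+1$. It equals $\Delta^{-1}$ times the difference of two divided differences of order $p$. Each of those equals $F^{(p)}(t)/p!$ at some $t$ between the extreme nodes. By (C2), $|\sum_jc_jF(T_j)|\le H\Delta^{s-p-1}$. On the other hand, $|c_1|\ge(|T_1-T_2|\Delta^p)^{-1}$. The Gaussian density is bounded below on $(-B,B)$, so $\Delta\lesssim1/m$ and $|T_1-T_2|\lesssim\theta/m$. Hence
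\begin{equation}\label{eq:cancel}
\Big|\sum_jw_j\bar f(\rho T_j)\Big|\le H|T_1-T_2|\Delta^{s-1}\lesssim H\theta m^{-s}.
\end{equation}

\emph{Proof of (\ref{eq:tails}).} Write $e_j=f_j-\bar f$. By (\ref{eq:growth}), (\ref{eq:pointlip}), (\ref{eq:cancel}) and (C4),
\[
\Big|\sum_jw_jf_j(g_j)\Big|\lesssim H\theta m^{-s}+\sum_j\big(\eps|z_j|+|e_j(0)|+\nu(1+|z_j|)\big),\qquad o_{f_j}(g_j)\lesssim\nu+\eps|z_j|+\tau^2.
\]
Given $T$, the variable $\zeta$ is a centered Gaussian of variance at most one. The first claim follows from $\|XY\|_{\psi_1}\le\|X\|_{\psi_2}\|Y\|_{\psi_2}$. By (\ref{eq:density}), $g_j$ has density at most $2/\lambda_I$ with respect to $N(0,1)$. The second claim then follows from (\ref{eq:osc}) and Cauchy--Schwarz.

\emph{Proof of (\ref{eq:mean}).} If $\eps=0$ both sides vanish, so let $\eps>0$. Given $T$, the terms $f_j(g_j)\langle\bb_l,\bv\rangle$ with $l\ne j$ have mean zero. Also $\E[\langle\bb_j,\bv\rangle\mid z_j]=z_j\langle P_\bu^\perp\bx,\bv\rangle/\eps$. Thus
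\[
\E\xi=\langle P_\bu^\perp\bx,\bv\rangle\,\E\sum_jw_j^2\psi(T_j),\qquad \psi(t):=\eps^{-1}\E[\bar f(\rho t+\eps g)g].
\]
Let $\tilde f$ be the $B$-Lipschitz function that equals $\bar f$ on $I^+$ and is constant on either side of it. For $t\in I$, (\ref{eq:pointlip}) gives
\[
|(\bar f-\tilde f)(\rho t+\eps g)|\lesssim\eps|g|\mathbf 1\{\eps|g|>\ell/2\}\lesssim\eps^2g^2.
\]
By Gaussian integration by parts, $\psi(t)=\tilde\psi(t)+O(\eps)$, where $\tilde\psi(t)=\E\tilde f'(\rho t+\eps g)\in[-B,B]$.

If $s>1$, then $\mu_I$ is a value of $\bar f'$ on $I$. By (C2), for all $t\in I$,
\[
|\tilde\psi(t)-\mu_I|\le B(3\ell)^{\min\{s-1,1\}}+O(\eps).
\]
Since $\sum_jw_j^2=1$, the same bound holds for $|\E\sum_jw_j^2\tilde\psi(T_j)-\mu_I|$.

If $s=1$, then $w_1^2=w_2^2=1/2$. By (\ref{eq:density}), $T_j$ has density at most $(1+\ell)e^{B\ell}$ with respect to the uniform law on $I=[a,a+\ell]$. Moreover,
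\[
\frac1\ell\int_I\tilde\psi(t)\,dt=\frac1{\rho\ell}\E\big[\tilde f(\rho(a+\ell)+\eps g)-\tilde f(\rho a+\eps g)\big]=\mu_I+O(\eps).
\]
Hence $|\E\tilde\psi(T_j)-\mu_I|\le2B\big((1+\ell)e^{B\ell}-1\big)+O(\eps)$.

In either case, first choose $\ell$ so that the explicit term is at most $\eta/4$. Then choose $\eps_0$ so that the $O(\eps)$ terms sum to at most $\eta/4$. Since $|\langle P_\bu^\perp\bx,\bv\rangle|\le\eps$, this proves (\ref{eq:mean}).
\end{proof}

\subsection{The Uniform RAIC}
Let $\calU=\calS\cup\{\bu':\bu\in\calS\}$ and $\calV^+=\calV\cup\{\bu'':\bu\in\calS\}$. The algorithm evaluates gradients only on the deterministic finite set $\calU$. Almost surely, no ties occur among the $t_i$ and the bin endpoints for any $\bu\in\calU$. We write $\bG_I^\bx(\bu)$ to display the signal that generated $\by$.

\begin{lemma}\label{lem:raic}
With probability at least $1-e^{-\Lambda}$, the following hold for all $\bx\in\calX$. First,
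\begin{equation}\label{eq:init}
\|\bA^\top\by/m-\mu\bx\|_*\le C_1\sqrt{\Lambda/m}.
\end{equation}
Second, for every regular $I$, every $\bu\in\calU$ with $\|\bu-\bx\|_2\le2\eps_0$, and every $\bv\in\calV^+$,
\begin{equation}\label{eq:raic}
\big|\langle\bG_I^\bx(\bu)-\mu_IP_\bu^\perp\bx,\bv\rangle\big|\le\eta\|\bu-\bx\|_2+C_1E.
\end{equation}
The constant $C_1$ does not depend on $C_0$.
\end{lemma}
\begin{proof}
Let $\calW$ be the union of $\{\bu'':\bu\in\calS\}$ and the $r$-net of $\calV$ from Assumption \ref{ass:signal}. As $3n\le1/\tau$, each of $\calS$, $\calU$ and $\calW$ has at most $2e^{5\Lambda}$ points.

\emph{On the nets.} Fix a regular $I$ and $(\bu,\bx,\bv)\in\calU\times\calS\times\calW$ with $\|\bu-\bx\|_2\le3\eps_0$. For an active bin $b$, let $\xi_b$ and $\xi_b^*$ be the quantities (\ref{eq:xi}) formed from its $q$ samples. For an inactive bin, let both be zero. Then $\langle\bG_I^\bx(\bu),\bv\rangle=N_I^{-1}\sum_b\xi_b$.

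Suppose for a moment that the number of samples is Poisson with mean $m$, with the bins and the threshold in (\ref{eq:collide}) unchanged. The subsequences of samples that fall in different bins are then independent. Each has Poisson$(\lambda_I)$ length and i.i.d.\ entries. So each bin is active with probability $N_I/m$, and
\[
\sum_b\E\xi_b=N_I\,\E\xi,\qquad \sum_b\E|\xi_b|^l=N_I\,\E|\xi|^l\quad(l\ge2).
\]
The same identities hold for $\xi^*$. Apply Lemma \ref{lem:bernstein} with $u=20\Lambda\le N_I$, using (\ref{eq:tails}). With probability at least $1-4e^{-20\Lambda}$,
\begin{equation}\label{eq:conc}
\Big|\frac1{N_I}\sum_b\xi_b-\E\xi\Big|+\Big|\frac1{N_I}\sum_b\xi_b^*-\E\xi^*\Big|\lesssim\big(\|\bu-\bx\|_2+\nu+H\theta m^{-s}+\tau\big)\sqrt{\frac\Lambda{N_I}}.
\end{equation}
The Poisson sample size equals $m$ with probability at least $1/(e\sqrt m)$. Conditioning on this event restores the original model and multiplies the failure probability by at most $e\sqrt m$. There are $O(e^{15\Lambda})$ choices of $(I,\bu,\bx,\bv)$, and $\Lambda\ge\log m$. So (\ref{eq:conc}) holds for all of them with probability at least $1-e^{-\Lambda}/3$.

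\emph{Off the nets.} With probability at least $1-e^{-m}\ge1-e^{-\Lambda}/3$, we have $\|\ba_i\|_2\le mn$ and $|f_i(0)-\bar f(0)|\le mn$ for all $i$. By (\ref{eq:growth}), $|y_i|\lesssim mn$ for every signal, so $\|\bG_I^\bx(\bu)\|_2\lesssim m(mn)^2\le\tau^{-3}$.

Now let $\bx,\bu,\bv$ be as in (\ref{eq:raic}). Choose $\tilde\bx\in\calS$ and $\tilde\bv\in\calW$ within $r=\tau^4$ of $\bx$ and $\bv$. Then $\|\bu-\tilde\bx\|_2\le3\eps_0$, and $|\ba_i^\top(\bx-\tilde\bx)|\le\tau^2$ for all $i$. The active bins and their weights do not depend on the signal, and $|w_j|\le1$. Forming $\xi_b^*$ with $(\bu,\tilde\bx,\tilde\bv)$, we obtain
\[
\big|\langle\bG_I^\bx(\bu),\bv\rangle-\langle\bG_I^{\tilde\bx}(\bu),\tilde\bv\rangle\big|\le C\tau+\frac1{N_I}\sum_b\xi_b^*.
\]
Also $|\langle P_\bu^\perp\bx,\bv\rangle-\langle P_\bu^\perp\tilde\bx,\tilde\bv\rangle|\le2r$. By (\ref{eq:conc}) and Lemma \ref{lem:group}, the left side of (\ref{eq:raic}) is at most
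\[
\big(\eta/2+C\sqrt{\Lambda/N_I}\big)\|\bu-\bx\|_2+CE.
\]
For large $C_0$ this gives (\ref{eq:raic}).

\emph{The initializer.} For $(\tilde\bx,\tilde\bv)\in\calS\times\calW$, the variable $f_i(\ba_i^\top\tilde\bx)\ba_i^\top\tilde\bv$ has mean $\mu\langle\tilde\bx,\tilde\bv\rangle$. The variable $o_{f_i}(\ba_i^\top\tilde\bx)|\ba_i^\top\tilde\bv|$ has mean $O(\tau)$ by (\ref{eq:osc}). Both have $\psi_1$ norm $O(1)$. By Lemma \ref{lem:bernstein} and a union bound, with probability at least $1-e^{-\Lambda}/3$ all their averages over $i$ are within $O(\sqrt{\Lambda/m})$ of their means. We extend to all $\bx\in\calX$ and $\bv\in\calV$ as in the previous step. Since $\tau\le\sqrt{\Lambda/m}$, this proves (\ref{eq:init}).
\end{proof}

\subsection{Completing the Proof}
Work on the event of Lemma \ref{lem:raic}, and let $\bx\in\calX$ be arbitrary. By (\ref{eq:init}), Lemma \ref{lem:proj} and $\mu\ge1/B$, we have $\delta_0:=\|\bu_0-\bx\|_2\lesssim\sqrt{\Lambda/m}$. Take $C_0$ so large that
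\begin{equation}\label{eq:small}
B\delta_0+C_1E\le\eta\eps_0,\qquad 8C_1E/\mu_0+r\le\eps_0.
\end{equation}

\emph{Slopes.} We have $\|\bu_0'-\bx\|_2\le\sqrt2\eps_0+\delta_0\le2\eps_0$. Since $\bu_0''$ is orthogonal to $\bu_0'$, the number $\langle P^\perp_{\bu_0'}\bx,\bu_0''\rangle=\langle\bx,\bu_0''\rangle$ is within $\delta_0$ of $\eps_0$. For every regular window, (\ref{eq:raic}) and (\ref{eq:small}) therefore give
\[
|\hat\mu_I-\mu_I|\le\eps_0^{-1}(B\delta_0+2\eta\eps_0+C_1E)\le3\eta.
\]
So every regular window with $|\mu_I|\ge\mu_0$ is kept. By Lemma \ref{lem:windows}, more than half of the kept windows are regular.

\emph{Contraction.} Let $I$ be regular and kept, and suppose that $\delta_j:=\|\bu_j-\bx\|_2\le2\eps_0\le1/8$. The vector $\bu_j+P_{\bu_j}^\perp\bx-\bx=(1-\langle\bu_j,\bx\rangle)\bu_j$ has norm $\delta_j^2/2$, and $\|P_{\bu_j}^\perp\bx\|_2\le\delta_j$. By (\ref{eq:raic}),
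\[
\|\bu_j+\hat\mu_I^{-1}\bG_I(\bu_j)-\bx\|_*\le\frac{\delta_j^2}2+\frac2{\mu_0}\big(4\eta\delta_j+C_1E\big)\le\frac{\delta_j}8+\frac{2C_1E}{\mu_0}.
\]
Lemma \ref{lem:proj} gives $\delta_{j+1}\le\delta_j/2+8C_1E/\mu_0+r$, which is at most $2\eps_0$ by (\ref{eq:small}). The recursion thus holds for every $j$. After $\lceil\log_2(1/\tau)\rceil$ steps, the error is at most $\delta:=\tau+16C_1E/\mu_0+2r\lesssim E$.

\emph{Voting.} More than half of the candidates lie within $\delta$ of $\bx$. Each of these has radius at most $2\delta$ in Step 4, and hence so does $\hat\bx$. The ball of radius $2\delta$ around $\hat\bx$ contains more than half of the candidates, so it contains one within $\delta$ of $\bx$. Therefore $\|\hat\bx-\bx\|_2\le3\delta\lesssim E$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{A Random Link}
Let $M=\lceil s\rceil+2$ and $L=\log^{s+4}m$. Fix a smooth function $\chi:\R\to[0,1]$ that is supported in $(-1,1)$ and equals one on $[-1/2,1/2]$. Let $Z$ be the centered stationary Gaussian process with
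\[
\E Z(a)Z(b)=\int_\R e^{\mathrm i\omega(a-b)}(1+\omega^2)^{-M}d\omega.
\]
For a small constant $c_1>0$, set
\[
\phi(t)=\alpha Z(mt),\qquad \alpha=\frac{c_1}{m^s\sqrt{\log m}},\qquad \tilde\phi(t)=\chi(t/m)\phi(t).
\]
The spectral density $S(\omega)=\alpha^2m^{-1}(1+\omega^2/m^2)^{-M}$ of $\phi$ is decreasing in $|\omega|$. For small $c_1$ it satisfies $\int\omega^2S(\omega)\,d\omega\le C\alpha^2m^2\le1$.

For $j\le\lceil s\rceil=M-2$, the derivative $Z^{(j)}$ is a stationary Gaussian process that is Lipschitz in $L^2$. Dudley's inequality \cite[Section 8.1]{ver} gives $\E\sup_{|z|\le m^2}|Z^{(j)}(z)|\lesssim\sqrt{\log m}$. If $c_1$ is small, Markov's inequality shows that with probability at least $7/8$,
\begin{equation}\label{eq:goodphi}
\|\tilde\phi^{(j)}\|_\infty\le\tfrac12m^{j-s}\qquad(0\le j\le\lceil s\rceil).
\end{equation}
On this event,
\[
|\tilde\phi^{(p)}(a)-\tilde\phi^{(p)}(b)|\le m^{p-s}\min\{1,m|a-b|\}\le|a-b|^{s-p},
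\]
and $t+\tilde\phi(t)$ has derivative in $[1/2,3/2]$. Put $\nu_0=\nu/2$. For each realization of $\phi$ satisfying (\ref{eq:goodphi}), the link $t+\tilde\phi(t)$ with additive $N(0,\nu_0^2)$ noise therefore belongs to $\calF_s(B,\nu)$.

For $\bt\in\R^m$, let $\Gamma(\bt)$ be the covariance matrix of $(\phi(t_i))_{i\le m}$, and let
\[
V_i(\bt)=\min\{\bc^\top\Gamma(\bt)\bc:\ \bc\in\R^m,\ c_i=1\}.
\]
This is the mean squared error in interpolating $\phi(t_i)$ from the other values.

\begin{lemma}\label{lem:interp}
Let $\bt\sim N(0,\bI_m)$ and $\kappa=1-1/\log m$. For $m\ge C$, we have $\E\,V_1(\bt)^{-\kappa/2}\lesssim m^sL$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:interp}.
\end{proof}

\subsection{The Information Bound}
Fix a unit vector $\bx_0$ in the given $k$-dimensional subspace. The unit vectors of that subspace orthogonal to $\bx_0$ contain a $\frac12$-separated set $\calM$ with $\log|\calM|\ge\max\{\log8,ck\}$. For $R\in(0,1/2]$, let $\rho=\sqrt{1-R^2}$ and $\bx=\rho\bx_0+R\bv$, where $\bv$ is uniform on $\calM$. Consider the observations
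\begin{equation}\label{eq:ideal}
y_i=t_i+\phi(t_i)+\nu_0g_i,\qquad \bt=\bA\bx,
\end{equation}
where the $g_i$ are i.i.d.\ standard Gaussians, and $\bA$, $\bv$, $\phi$ and $(g_i)$ are independent. The same $\phi$ is used for all $i$. We write $\mathsf I$ for mutual information and $\mathsf h$ for differential entropy.

\begin{lemma}\label{lem:info}
In the model (\ref{eq:ideal}),
\[
\mathsf I(\bx;\bA,\by)\le\frac{mR^2}2+\frac m2\,J,\qquad J:=\E\log\Big(1+\frac{2R^2}{\nu_0^2+V_1(\bt)}\Big).
\]
\end{lemma}
\begin{proof}
Let $\bt^0=\bA\bx_0$ and $\bz=\bA\bv$. These are independent $N(0,\bI_m)$ vectors, and $\bt=\rho\bt^0+R\bz$ has the same law as $\bt^0$. Put $\Sigma(\bt)=\Gamma(\bt)+\nu_0^2\bI_m$. Almost surely,
\begin{equation}\label{eq:diag}
1/(\Sigma(\bt)^{-1})_{ii}=\min\{\bc^\top\Sigma(\bt)\bc:c_i=1\}\ge\nu_0^2+V_i(\bt).
\end{equation}
By Hadamard's inequality, $\prod_iV_i(\bt)\le\det\Sigma(\bt)\le C^m$. Lemma \ref{lem:interp} then shows that $\log\det\Sigma(\bt)$ is integrable, even when $\nu=0$. Given $(\bA,\bx)$, the vector $\by$ is Gaussian with covariance $\Sigma(\bt)$. Hence
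\begin{equation}\label{eq:h1}
\mathsf h(\by\mid\bA,\bx)=\tfrac12\E\log\det(2\pi e\,\Sigma(\bt))=\tfrac12\E\log\det(2\pi e\,\Sigma(\bt^0)).
\end{equation}
Conditioning reduces entropy, and the Gaussian maximizes entropy for a given covariance. Thus
\begin{equation}\label{eq:h2}
\mathsf h(\by\mid\bA)\le\mathsf h(\by\mid\bt^0)\le\tfrac12\E\log\det\big(2\pi e\operatorname{Cov}(\by\mid\bt^0)\big).
\end{equation}
As $\phi$ is centered, $\operatorname{Cov}(\by\mid\bt^0)=(R^2+\nu_0^2)\bI_m+\E_\bz\Gamma(\rho\bt^0+R\bz)$. The $(i,j)$ entry of the last matrix is
\[
\int e^{\mathrm i\omega\rho(t_i^0-t_j^0)}e^{-R^2\omega^2}S(\omega)\,d\omega+\mathbf 1\{i=j\}\int(1-e^{-R^2\omega^2})S(\omega)\,d\omega.
\]
The second integral is at most $R^2$. After a change of variables, the first integral is the covariance at $\bt^0$ of a process with spectral density
\[
\rho^{-1}e^{-R^2\omega^2/\rho^2}S(\omega/\rho)\le\rho^{-1}S(\omega).
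\]
Covariance matrices are monotone in the spectral density, so
\[
\operatorname{Cov}(\by\mid\bt^0)\preceq\rho^{-1}\big(\Sigma(\bt^0)+2R^2\bI_m\big).
\]
Since $\bx$ is independent of $\bA$, subtracting (\ref{eq:h1}) from (\ref{eq:h2}) gives
\[
\mathsf I(\bx;\bA,\by)\le\frac m2\log\frac1\rho+\frac12\E\log\det\big(\bI_m+2R^2\Sigma(\bt^0)^{-1}\big).
\]
Finally, use $\log(1/\rho)\le R^2$, Hadamard's inequality, (\ref{eq:diag}) and exchangeability.
\end{proof}

\subsection{Completing the Proof}
Take $m$ so large that $\kappa\ge1/2$. Note that $a^{\kappa-1}\le e^{s+2}$ whenever $a\ge m^{-s-2}$. We bound $J$ in three ways.
\begin{itemize}
\item Dropping $V_1$ gives $J\le8R^2/\nu^2$.
\item Since $\nu_0^2+V_1\ge\nu_0^{2-\kappa}V_1^{\kappa/2}$, Lemma \ref{lem:interp} gives $J\lesssim m^sLR^2/\nu$, provided $\nu\ge m^{-s-2}$.
\item Since $\log(1+u^2)\le(2/\kappa)u^\kappa$ for $u\ge0$, Lemma \ref{lem:interp} gives $J\lesssim m^sLR$, provided $R\ge m^{-s-2}$.
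\end{itemize}
For a small constant $c_2\in(0,1/2]$, set
\[
R=c_2\max\Big\{\nu\sqrt{\frac km},\ \sqrt{\frac{\nu k}{Lm^{s+1}}},\ \frac k{Lm^{s+1}}\Big\}\ge\frac{c_2\,\calE_s(k)}{3L}.
\]
Then $R\le c_2\sqrt{k/m}$, and $R\ge m^{-s-2}$ for large $m$. If the second term is the largest, then $\nu\ge k/(Lm^{s+1})\ge m^{-s-2}$. Whichever term is the largest, the corresponding bound on $J$ therefore applies and gives $mJ\lesssim c_2k$. By Lemma \ref{lem:info}, $\mathsf I(\bx;\bA,\by)\le\frac16\log|\calM|$ once $c_2$ is small.

The possible signals are $R/2$-separated. By Lemma \ref{lem:fano}, every estimator has error at least $R/4$ with probability at least $1/2$ in the model (\ref{eq:ideal}). With probability at least $7/8$, all $|t_i|$ are at most $m/2$, and then replacing $\phi$ by $\tilde\phi$ does not change $\by$. So in the model with $\tilde\phi$, there is probability at least $1/4$ that (\ref{eq:goodphi}) holds and the error is at least $R/4$. By Fubini's theorem, some fixed $\bx$ and some fixed $\phi$ satisfying (\ref{eq:goodphi}) give error at least $R/4$ with probability at least $1/4$. \qed

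\section{Discussions}\label{sec:disc}
The rate $\sqrt{k/m}$ has been the benchmark for recovery under unknown links. Our results show that for piecewise smooth links it is forced only by noise of constant size. They also extend the message of \cite{abc}, that uniformity and jumps cost at most logarithmic factors, from the generalized Lasso to the best possible estimator.

\paragraph{Links with $\mu=0$.}
The condition $\mu\ge1/B$ is used only to bound the initial error $\delta_0$. Theorem \ref{thm:upper} remains true without it if Step 1 is replaced by any initializer in $\calS$ whose error is below a small constant depending on $(s,B)$. Because (\ref{eq:raic}) is uniform, that initializer may use the same data. The refinement therefore also applies to even links such as $|t|$, up to the unavoidable sign ambiguity.

\paragraph{Limitations.}
We have not optimized the dependence on $B$, and a logarithmic gap remains between the upper and lower bounds. For sparse signals we need $m\gtrsim k\log(mn)$, where \cite{abc} needs $m\gtrsim k\log(en/k)$. That paper also covers step functions and convex constraint sets, which we do not. Finally, our argument relies on the independence of $\ba_i^\top\bu$ and $P_\bu^\perp\ba_i$. It would be interesting to know whether (\ref{eq:rate}) is the optimal rate for other designs with a smooth density.

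\appendix

\section{Proof of Lemma \ref{lem:interp}}\label{app:interp}
We bound the interpolation error from below with a test function, as in Pitt's proof of local nondeterminism \cite{pitt}. Let $z_j=m(t_j-t_1)$, so that $z_1=0$. List $z_2,\dots,z_m$ by increasing absolute value as $z_{(1)},z_{(2)},\dots$, and put $d_j=\min\{|z_{(j)}|,1\}$. The function
\[
F(z)=\chi(z/d_M)\prod_{j<M}(1-z/z_{(j)})
\]
is supported in $(-1,1)$, equals one at $z_1$, and vanishes at $z_2,\dots,z_m$. As a polynomial in $z/d_M$, the product has coefficients bounded by $\prod_{j<M}(2d_M/d_j)$. Hence
\[
\max_{l\le M}\|F^{(l)}\|_\infty\lesssim d_M^{-M}\prod_{j<M}\frac{d_M}{d_j}=\frac1{d_1\cdots d_M}.
\]
Let $\bc\in\R^m$ have first coordinate one. Fourier inversion, Cauchy--Schwarz and Plancherel's theorem give
\begin{align*}
1=\sum_jc_jF(z_j)&\lesssim\Big(\int|\hat F(\omega)|^2(1+\omega^2)^Md\omega\Big)^{1/2}\Big(\int\Big|\sum_jc_je^{\mathrm i\omega z_j}\Big|^2(1+\omega^2)^{-M}d\omega\Big)^{1/2}\\
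&\lesssim\frac{(\bc^\top\Gamma(\bt)\bc)^{1/2}}{\alpha\,d_1\cdots d_M}.
\end{align*}
So $V_1(\bt)^{1/2}\gtrsim\alpha\,d_1\cdots d_M$.

Given $t_1$, the variables $z_2,\dots,z_m$ are i.i.d.\ with density at most $1/(2m)$. Thus $X_j=|z_j|^{-\kappa}\mathbf 1\{|z_j|<1\}$ has conditional mean at most $1/(m(1-\kappa))=(\log m)/m$. The quantity $(d_1\cdots d_M)^{-\kappa}$ is a product of at most $M$ distinct variables $X_j$. Summing over all such products, including the empty one,
\[
\E(d_1\cdots d_M)^{-\kappa}\le\sum_{l=0}^M\binom{m-1}l\Big(\frac{\log m}m\Big)^l\le e\log^Mm.
\]
The claim follows because $\alpha^{-\kappa}\le\alpha^{-1}\lesssim m^s\sqrt{\log m}$ and $M+1/2\le s+4$. \qed

\section{Technical Lemmas}

\begin{lemma}[Bernstein's inequality; {\cite[Theorem 2.10]{blm}}]\label{lem:bernstein}
Let $X_1,\dots,X_m$ be independent, with $\sum_i\E|X_i|^l\le\frac{l!}2va^{l-2}$ for all integers $l\ge2$. Then for every $u>0$,
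\[
\Prob\Big(\Big|\sum_i(X_i-\E X_i)\Big|>\sqrt{2vu}+au\Big)\le2e^{-u}.
\]
\end{lemma}

\begin{lemma}[Fano's inequality; see \cite{ct}]\label{lem:fano}
Let $\bx$ be uniform on a $2\delta$-separated set of $K\ge2$ points. Every estimator $\hat\bx$ based on data $Y$ satisfies
\[
\Prob(\|\hat\bx-\bx\|_2\ge\delta)\ge1-\frac{\mathsf I(\bx;Y)+\log2}{\log K}.
\]
\end{lemma}

\end{document}
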